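\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\ess}{\rho_{\mathrm{ess}}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The topometric Effros theorem beyond adequacy}
\author{Claude}
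\date{Autonomous unpublished manuscript}

\begin{abstract}
For a continuous, isometric and topologically transitive action of a Polish group on an arbitrary Polish topometric space, we characterise the points whose orbit has co-meagre metric closure, and the actions which have such points.
This removes the adequacy hypothesis from a theorem of Ben Yaacov and Melleray. Their criteria have to be modified, and we show that this is unavoidable.
We also answer their question about the space of actions of a finitely generated group on the Urysohn space: it need not be adequate, although it always contains a metrically generic action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Polish topometric space} is a Polish space $(X,\tau)$ which also carries a lower semi-continuous distance $\rho$ refining $\tau$.
A good example is the space of actions of a finitely generated group on a separable metric structure, where $\tau$ is pointwise convergence and $\rho$ is uniform convergence on the generators.
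Let a Polish group $G$ act on $X$ continuously and isometrically.
All orbits are often meagre, and the substitute for a co-meagre orbit, going back to \cite{BBM}, is a co-meagre set of the form $[x]=\overline{Gx}^\rho$.
The point $x$ is then called \emph{metrically generic}.

When $\rho$ is discrete, such points are recognised by the Effros theorem \cite{Eff}, and their existence by a criterion of Rosendal (see \cite[Proposition~3.2]{BMT}).
Building on \cite{Grey}, Ben Yaacov and Melleray extended both results to \emph{adequate} spaces, those in which the thickening $(O)_{\rho<r}=\{x:\rho(x,O)<r\}$ of an open set $O$ is always open.
For a topologically transitive action on an adequate space, they proved the following \cite[Theorems~3.7 and~3.9]{BM}.
\begin{itemize}
\item[(E)] A point $x$ is metrically generic if and only if $(Ux)_{\rho<\varepsilon}$ is somewhere-dense for all open $U\ni1$ and all $\varepsilon>0$.
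\item[(R)] Metrically generic points exist if and only if, given an open $V\ni1$ and $\varepsilon>0$, every non-empty open $O\subseteq X$ contains a non-empty open $O'$ such that $\rho(VW_1,W_2)\le\varepsilon$ for all non-empty open $W_1,W_2\subseteq O'$.
\end{itemize}
They point out that few spaces are known to be adequate, which limits the use of these criteria, and they ask whether spaces of actions on the Urysohn space are.

Our main result applies to every Polish topometric space.
It uses the \emph{essential distance} $\ess(A,B)$ between open sets, which is the supremum of $\rho(A\cap C,B\cap C)$ over all co-meagre $C$.

\begin{thm*}[see Theorems \ref{thm:Subspace}, \ref{thm:Effros} and \ref{thm:Existence} below]
Let a Polish group $G$ act continuously and isometrically on a Polish topometric space $X$.
Then $X$ has an invariant, adequate, dense $G_\delta$ subspace.
If $Y$ is any such subspace and the action is topologically transitive, then:
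\begin{itemize}
\item A point $x\in X$ is metrically generic if and only if $Y\cap(Ux)_{\rho<\varepsilon}$ is somewhere-dense for all open $U\ni1$ and all $\varepsilon>0$.
\item The metrically generic points form the largest set $D\subseteq X$ such that $D\cap(Uy)_{\rho<\varepsilon}$ is somewhere-dense for all $y\in D$, all open $U\ni 1$ and all $\varepsilon>0$.
\item Metrically generic points exist if and only if the condition in \textup{(R)} holds with $\ess$ in place of $\rho$.
\end{itemize}
\end{thm*}

For adequate $X$ one may take $Y=X$, and $\ess$ agrees with $\rho$, so (E) and (R) are special cases.
In general the modifications are necessary.
We construct a topologically transitive action in which the generic point satisfies the condition in (E), the condition in (R) holds, and no point is metrically generic (Theorem~\ref{thm:Counterexample}).
The unmodified criterion, in the form which makes sense without transitivity, is valid for all actions of $G$ exactly when $G$ is locally compact (Theorem~\ref{thm:LocallyCompact}).

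Adequacy does fail in the spaces for which the criteria were intended.
Let $A(\Gamma,\U)$ be the space of isometric actions of a finitely generated group $\Gamma$ on the Urysohn space $\U$.
For infinite $\Gamma$ all its conjugacy classes are meagre \cite{Mel,DM}.
We answer \cite[Question~3.11]{BM} in the negative, and also settle the existence problem which motivated it.

\begin{thm*}[see Theorems \ref{thm:Heisenberg} and \ref{thm:Urysohn} below]
If $\Gamma$ is the integer Heisenberg group, then $A(\Gamma,\U)$ is not adequate.
For every finitely generated $\Gamma$, the space $A(\Gamma,\U)$ has metrically generic elements, namely the existentially closed actions with almost fixed points.
\end{thm*}

\section{Adequate subspaces and essential distance}

\begin{conv}
Topological terms refer to $\tau$, and distances may be infinite.
We write $(A)_{\rho<r}$ and $(A)_{\rho\le r}$ for the sets of $x$ with $\rho(x,A)<r$ and $\rho(x,A)\le r$, respectively.
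A set $A$ is \emph{dense in} an open set $W$ if $W\subseteq\overline A$.
Throughout, $G$ is a Polish group, and a \emph{topometric $G$-space} is a Polish topometric space on which $G$ acts continuously and isometrically.
\end{conv}

In such a space $(UA)_{\rho<r}=U(A)_{\rho<r}$, and the sets $[x]=\bigcap_{\varepsilon>0}(Gx)_{\rho<\varepsilon}$ form a partition.
Thickenings of analytic sets are analytic, so they have the Baire property.

\begin{dfn}
A subspace $Y\subseteq X$ is \emph{adequate} if $Y\cap(O\cap Y)_{\rho<r}$ is open in $Y$ for all open $O\subseteq X$ and $r>0$.
For open $A,B\subseteq X$, we let
\[
\ess(A,B)=\sup\bigl\{\rho(A\cap C,B\cap C): C\subseteq X\text{ co-meagre}\bigr\}.
\]
\end{dfn}

\begin{lem}\label{lem:Essential}
If $Y\subseteq X$ is an adequate dense $G_\delta$, then $\ess(A,B)=\rho(A\cap Y,B\cap Y)$ for all open $A,B$.
\end{lem}
\begin{proof}
One inequality holds by definition.
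For the other, assume that $\rho(A\cap Y,B\cap Y)<r$ and let $C$ be co-meagre.
We work in $Y$, with a complete compatible metric, and choose dense open $D_n\subseteq Y$ with $\bigcap D_n\subseteq C$.
Let $A_0=A\cap Y$ and $B_0=B\cap Y$.
Given open sets $A_n,B_n$ with $\rho(A_n,B_n)<r$, the set $A_n\cap(B_n)_{\rho<r}\cap D_n$ is open and non-empty.
Let $A_{n+1}$ be a ball of radius at most $2^{-n}$ whose closure lies in it.
Then choose $B_{n+1}$ in the same way inside $B_n\cap(A_{n+1})_{\rho<r}\cap D_n$, so $\rho(A_{n+1},B_{n+1})<r$.
The two sequences shrink to points $a\in A\cap C$ and $b\in B\cap C$, and $\rho(a,b)\le r$ by lower semi-continuity.
\end{proof}

For $K\subseteq X^2$, write $K(x)=\{y:(x,y)\in K\}$ and $K^{-1}(A)=\{x:K(x)\cap A\ne\emptyset\}$.
The next lemma is a form of the Kuratowski--Ulam theorem for category-preserving maps (compare the appendix of \cite{MT}).

\begin{lem}\label{lem:Fibres}
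Let $K\subseteq X^2$ be closed, and assume that $K\cap C^2$ is dense in $K$ for every co-meagre $C\subseteq X$.
If $D\subseteq X$ is a dense $G_\delta$, then $D\cap K(x)$ is dense in $K(x)$ for co-meagre many $x$.
\end{lem}
\begin{proof}
It suffices to show that $K^{-1}(O)\setminus K^{-1}(O\cap D)$ is meagre for each open $O$.
This set has the Baire property, so otherwise it is co-meagre in a non-empty open set $W$.
Then $K$ meets $W\times O$, and $C=D\setminus\bigl(W\cap K^{-1}(O\cap D)\bigr)$ is co-meagre.
Hence there is $(x,y)\in K\cap C^2$ with $x\in W$ and $y\in O$.
Since $y\in D$, we get $x\in W\cap K^{-1}(O\cap D)$, contradicting $x\in C$.
\end{proof}

Recall the Vaught transform $C^*=\{x:gx\in C\text{ for co-meagre many }g\in G\}$, which is always invariant.
If $C=\bigcap O_n$ with each $O_n$ dense open, then $C^*$ is the intersection of the sets $U^{-1}O_n$, where $U$ ranges over a countable basis of non-empty open subsets of $G$.
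So $C^*$ is a dense $G_\delta$.
In particular, every invariant co-meagre set contains an invariant dense $G_\delta$.

\begin{thm}\label{thm:Subspace}
Every topometric $G$-space $X$ has an invariant, adequate, dense $G_\delta$ subspace.
\end{thm}
\begin{proof}
In this proof $r$ ranges over the positive rationals.
The set $R_r=\{(x,y):\rho(x,y)\le r\}$ is closed, and we define
\[
K_r=\bigcap\bigl\{\overline{R_r\cap C^2}: C\subseteq X\text{ co-meagre}\bigr\}.
\]
This is a closed subset of $R_r$, invariant under the diagonal action.
By second countability, countably many sets $C$ suffice to compute all these intersections.
So there is a co-meagre $C_0$ with $K_r=\overline{R_r\cap C_0^2}$ for all $r$.
For any co-meagre $C$ we then have
\[
K_r\subseteq\overline{R_r\cap(C\cap C_0)^2}\subseteq\overline{K_r\cap C^2},
\]
so Lemma~\ref{lem:Fibres} applies to $K_r$.

The sets $K_r^{-1}(O)$, for $O$ in a countable basis, have the Baire property.
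We may therefore fix a dense $G_\delta$ set $C\subseteq C_0$ such that $C\cap K_r^{-1}(O)$ is open in $C$ for all $r$ and all basic $O$, and hence for all open $O$.

Let $Y_0=C^*$.
Given an invariant dense $G_\delta$ set $Y_n$, consider the points $x\in Y_n$ such that $Y_n\cap K_r(x)$ is dense in $K_r(x)$ for all $r$.
They form an invariant set, which is co-meagre by Lemma~\ref{lem:Fibres}, so it contains an invariant dense $G_\delta$ set $Y_{n+1}$.
Let $Y=\bigcap Y_n$.
The Baire category theorem, applied in the closed set $K_r(x)$, gives
\begin{equation}\label{eq:Fibres}
Y\cap K_r(x)\text{ is dense in }K_r(x)\text{ for all }x\in Y\text{ and all }r.
\end{equation}

To see that $Y$ is adequate, let $O$ be open, $x\in Y$, $y\in O\cap Y$ and $\rho(x,y)<s$.
Choose $r$ with $\rho(x,y)\le r<s$, and open sets $O'\ni y$ and $V\ni1$ with $V^{-1}O'\subseteq O$.
Since $x,y\in C^*$, there is $g\in V$ such that $gy\in O'$ and $gx,gy\in C$.
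Then $(gx,gy)\in R_r\cap C_0^2\subseteq K_r$, so $gx\in C\cap K_r^{-1}(O')$.
Let $W\ni gx$ be an open set with $W\cap C\subseteq K_r^{-1}(O')$.

Now take any $x'\in Y\cap g^{-1}W$.
The set of $h\in V$ with $hx'\in W$ is open and contains $g$, so one such $h$ satisfies $hx'\in C$.
Then $K_r(hx')$ meets $O'$, and by invariance $K_r(x')$ meets $h^{-1}O'\subseteq O$.
By \eqref{eq:Fibres} it meets $O\cap Y$, so $\rho(x',O\cap Y)\le r<s$.
Thus $(O\cap Y)_{\rho<s}$ contains a neighbourhood of $x$ in $Y$.
\end{proof}

\section{Generic elements of a topometric action}

In this section $X$ is a topometric $G$-space, and $Y\subseteq X$ is any invariant, adequate, dense $G_\delta$.
The points we want to test may lie outside $Y$, so we cannot simply apply (E) in $Y$.
We replace the back-and-forth argument of \cite{BM} with a one-sided construction.
Diameters in $G$ and $X$ refer to fixed complete compatible metrics.

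\begin{lem}\label{lem:Nested}
Fix $x\in X$, $D\subseteq X$ and $r>0$.
Call a pair of non-empty open sets $U\subseteq G$, $W\subseteq X$ \emph{good} if $D\cap(Ux)_{\rho<r}$ is dense in $W$.
Assume that a good pair exists, and that for each good pair $(U,W)$ there are good pairs $(U',W')$ with $U'\subseteq U$, $W'\subseteq W$ and $\diam U'$ arbitrarily small.
Then $(Gx)_{\rho\le r}$ is non-meagre.
\end{lem}
\begin{proof}
Let $F_n\subseteq X$ be closed and nowhere-dense.
A pair remains good when $W$ is shrunk.
So we can construct good pairs $(U_n,W_n)$, with diameters tending to $0$, such that $U_{n+1}\subseteq U_n$ and $\overline{W_{n+1}}\subseteq W_n\setminus F_n$.
Choose $g_n\in U_n$ and $y_n\in W_n$ with $\rho(g_nx,y_n)<r$.
These sequences converge to some $g\in G$ and $y\notin\bigcup F_n$, and $\rho(gx,y)\le r$ by lower semi-continuity.
\end{proof}

The heart of the matter does not require topological transitivity.

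\begin{prp}\label{prp:Local}
For $x\in X$, the following are equivalent:
\begin{enumerate}
\item The set $(Gx)_{\rho<\varepsilon}$ is non-meagre for all $\varepsilon>0$.
\item The set $Y\cap(Ux)_{\rho<\varepsilon}$ is somewhere-dense for all open $U\ni1$ and all $\varepsilon>0$.
\end{enumerate}
\end{prp}
\begin{proof}
(i) $\Longrightarrow$ (ii).
Countably many translates of $Y\cap(Ux)_{\rho<\varepsilon}$ cover the non-meagre set $Y\cap(Gx)_{\rho<\varepsilon}$.

(ii) $\Longrightarrow$ (i).
We check the hypotheses of Lemma~\ref{lem:Nested} for $D=Y$ and any $r>0$.
A good pair exists by (ii).
Let $(U,W)$ be good, and choose $y\in W\cap Y$, $g\in U$ and $\delta>0$ with $\rho(gx,y)<r-2\delta$.
Let $U'\subseteq U$ be an open neighbourhood of $g$, as small as we like, such that $U'g^{-1}y\subseteq W$.
By (ii), the set
\[
A=Y\cap(U'x)_{\rho<\delta}=g\bigl(Y\cap(g^{-1}U'x)_{\rho<\delta}\bigr)
\]
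is dense in some non-empty open set $O$.
Pick $a\in A\cap O$ and $h\in U'$ with $\rho(a,hx)<\delta$.
The point $hg^{-1}y$ lies in $W\cap Y$, and
\[
\rho(hg^{-1}y,a)\le\rho(y,gx)+\rho(hx,a)<r-\delta.
\]
Since $Y$ is adequate, there is thus a non-empty open $W'\subseteq W$ with $W'\cap Y\subseteq(O\cap Y)_{\rho<r-\delta}$.

We claim that $(U',W')$ is good.
Let $W''\subseteq W'$ be open and non-empty.
Then $O\cap Y\cap(W''\cap Y)_{\rho<r-\delta}$ is non-empty and open in $Y$, so it meets $A$.
In other words, $W''\cap Y$ meets $(A)_{\rho<r-\delta}$, which is contained in $(U'x)_{\rho<r}$.
\end{proof}

\begin{thm}\label{thm:Effros}
Let $X$ be a topologically transitive topometric $G$-space, and $Y\subseteq X$ an invariant, adequate, dense $G_\delta$.
For $x\in X$, the following are equivalent:
\begin{enumerate}
\item The point $x$ is metrically generic.
\item The set $(Gx)_{\rho<\varepsilon}$ is non-meagre for all $\varepsilon>0$.
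\item The set $Y\cap(Ux)_{\rho<\varepsilon}$ is somewhere-dense for all open $U\ni1$ and all $\varepsilon>0$.
\item There is a set $D\ni x$ such that $D\cap(Uy)_{\rho<\varepsilon}$ is somewhere-dense for all $y\in D$, all open $U\ni1$ and all $\varepsilon>0$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Longleftrightarrow$ (ii).
Each $(Gx)_{\rho<\varepsilon}$ is invariant and has the Baire property, so it is meagre or co-meagre \cite[Theorem~8.46]{Kec}.

(ii) $\Longleftrightarrow$ (iii).
This is Proposition~\ref{prp:Local}.

(i) $\Longrightarrow$ (iv).
Take $D=[x]$.
For $y\in D$, countably many translates of $D\cap(Uy)_{\rho<\varepsilon}$ cover the co-meagre set $D=[y]$.

(iv) $\Longrightarrow$ (ii).
We apply Lemma~\ref{lem:Nested} to $D$ and any $r>0$.
A good pair exists since $x\in D$.
Given a good pair $(U,W)$, choose $y\in W\cap D$ and $g\in U$ with $\rho(gx,y)<r$.
As $\rho$ refines the topology, all small enough $\delta>0$ and open $V\ni1$ satisfy
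\[
\rho(gx,y)<r-\delta,\qquad Vg\subseteq U,\qquad (Vy)_{\rho<\delta}\subseteq W.
\]
The set $D\cap(Vy)_{\rho<\delta}$ is then dense in some non-empty open $W'\subseteq W$, and it is contained in $(Vgx)_{\rho<r}$.
So $(Vg,W')$ is good.
\end{proof}

Since every orbit closure $\overline{Gx}$ is a topologically transitive topometric $G$-space, this also decides, for any point of any topometric $G$-space, whether $[x]$ is co-meagre in $\overline{Gx}$.

\begin{thm}\label{thm:Existence}
For a topologically transitive topometric $G$-space $X$, the following are equivalent:
\begin{enumerate}
\item There is a metrically generic point.
\item Given an open $V\ni1$ and $\varepsilon>0$, every non-empty open $O\subseteq X$ contains a non-empty open $O'$ such that $\ess(VW_1,W_2)\le\varepsilon$ for all non-empty open $W_1,W_2\subseteq O'$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Y$ be given by Theorem~\ref{thm:Subspace}.
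It is an adequate, topologically transitive topometric $G$-space, so (R) holds in $Y$.
A co-meagre class $[x]$ meets $Y$, and for $y\in Y$ the metric closure of $Gy$ in $Y$ is $[y]\cap Y$.
Hence $X$ has a metrically generic point if and only if $Y$ has one.
By Lemma~\ref{lem:Essential}, $\ess(VW_1,W_2)=\rho\bigl(V(W_1\cap Y),W_2\cap Y\bigr)$, so (ii) is exactly the condition in (R) for $Y$.
\end{proof}

\section{Failure of the unmodified criteria}

We first show that both (E) and (R) are false without adequacy.
Let $S_\infty$ be the permutation group of $\N$.

\begin{thm}\label{thm:Counterexample}
For $G=S_\infty^\N\rtimes S_\infty$, there is a topologically transitive topometric $G$-space $X$ with the following properties.
\begin{enumerate}
\item For co-meagre many $x$, each $(Ux)_{\rho<\varepsilon}$ with $U\ni 1$ open and $\varepsilon>0$ is dense in a neighbourhood of $x$.
\item The condition in \textup{(R)} holds.
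\item For every $x$, the set $(Gx)_{\rho<1}$ is meagre. In particular, no point is metrically generic.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Z$ be the set of all $z=(\prec,B_0,B_1,\dots)$, where $\prec$ is a linear order on $\N$ and $B_0\prec B_1\prec\cdots$ are disjoint intervals of $\prec$ with two or three elements each, called \emph{blocks}.
For a finite $F\supseteq B_0\cup\dots\cup B_n$, let $N(z,F,n)$ consist of the points with the same order on $F$ as $z$ and the same blocks $B_0,\dots,B_n$.
These sets form a basis of a Polish topology, for which $S_\infty$ acts continuously.
For $z\ne z'$, let $\rho_0(z,z')=1$ if the orders differ, and otherwise let $\rho_0(z,z')=2^{-k}$, where $k$ is least with $B_k\ne B'_k$.
This makes $Z$ a topometric $S_\infty$-space.

Call $z$ \emph{rich} if its order has no least element, its blocks are cofinal, any two consecutive elements lie in a common block, and both block sizes occur infinitely often.
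Rich points form a dense $G_\delta$.
The blocks of a rich point are its maximal finite intervals with more than one element, so the sequence $(|B_k|)_k$ depends only on the isomorphism type of $\prec$.
Prescribing this sequence defines a nowhere-dense set.
Therefore
\begin{equation}\label{eq:Meagre}
(S_\infty z)_{\rho_0<1}\text{ is meagre for every }z\in Z.
\end{equation}

Let $z$ be rich, let $F\supseteq B_0\cup\dots\cup B_n$ be a finite set whose greatest element lies in $B_n$, and let $H$ be the pointwise stabiliser of $F$.
We claim that
\begin{equation}\label{eq:Dense}
(Hz)_{\rho_0<2^{-n}}\text{ is dense in }N(z,F,n).
\end{equation}
Indeed, consider $N(z',F',m)$ with $z'\in N(z,F,n)$, $F'\supseteq F$ and $m>n$.
Choose $n<i_{n+1}<\dots<i_m$ with $|B_{i_k}|=|B'_k|$.
In $z$ there are infinitely many points below any point, above any point, and between any two points not in a common block.
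So there is an increasing map $e\colon(F',\prec')\to(\N,\prec)$ which fixes $F$ pointwise and sends $B'_k$ onto $B_{i_k}$ for $n<k\le m$.
Extend $e^{-1}$ to some $h\in H$, and let
\[
z''=(\prec,B_0,\dots,B_n,B_{i_{n+1}},\dots,B_{i_m},B_{i_m+1},B_{i_m+2},\dots).
\]
Then $hz''\in N(z',F',m)$ and $\rho_0(hz'',hz)<2^{-n}$, proving \eqref{eq:Dense}.

Now let $X=Z^\N$, with the product topology and the supremum distance $\rho$.
The group $S_\infty^\N$ acts coordinatewise, and the last factor of $G$ permutes the coordinates, which makes the action topologically transitive.
If $x=(z_j)$, the first coordinate of any point of $(Gx)_{\rho<1}$ lies in $\bigcup_j(S_\infty z_j)_{\rho_0<1}$.
Thus (iii) follows from \eqref{eq:Meagre}.

For co-meagre many $x=(z_j)$, all $z_j$ are rich and every non-empty open subset of $Z$ contains $z_j$ for infinitely many $j$.
Fix such an $x$, an open $U\ni1$ and $\varepsilon>0$.
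Since blocks are cofinal, we can find $l$, and pairs $(F_j,n_j)$ as in \eqref{eq:Dense} for $z_j$, $j\le l$, such that $2^{-n_j}<\varepsilon$ and $U$ contains every $\bigl((h_j),\sigma\bigr)$ for which $\sigma(j)=j$ and $h_j$ fixes $F_j$ pointwise for all $j\le l$.
Then $(Ux)_{\rho<\varepsilon}$ is dense in $\prod_{j\le l}N(z_j,F_j,n_j)\times\prod_{j>l}Z$.
For the coordinates $j\le l$ this is \eqref{eq:Dense}, and finitely many further coordinates can be brought into prescribed open sets by the choice of $\sigma$.
This proves (i).

For (ii), let $V$, $\varepsilon$ and $O$ be given, and choose an open $U\ni1$ with $UU^{-1}\subseteq V$.
By (i), some $(Ux)_{\rho<\varepsilon/2}$ is dense in a non-empty open $O'\subseteq O$.
Given non-empty open $W_1,W_2\subseteq O'$, there are $w_i\in W_i$ and $g_i\in U$ with $\rho(w_i,g_ix)<\varepsilon/2$.
Then $\rho(g_2g_1^{-1}w_1,w_2)<\varepsilon$.
\end{proof}

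Next we determine the groups for which the set $Y$ can be omitted from Proposition~\ref{prp:Local}.

\begin{thm}\label{thm:LocallyCompact}
For a Polish group $G$, the following are equivalent:
\begin{enumerate}
\item The group $G$ is locally compact.
\item Whenever $x$ is a point of a topometric $G$-space such that $(Ux)_{\rho<\varepsilon}$ is somewhere-dense for all open $U\ni1$ and all $\varepsilon>0$, the set $(Gx)_{\rho<\varepsilon}$ is non-meagre for all $\varepsilon>0$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Longrightarrow$ (ii).
If $K$ is a compact neighbourhood of $1$, then $(Kx)_{\rho\le\varepsilon/2}$ is closed, by lower semi-continuity.
Being somewhere-dense, it has non-empty interior.

(ii) $\Longrightarrow$ (i).
Assume that $G$ is not locally compact.
Let $(U_n)_{n\ge1}$ be a decreasing basis of symmetric open neighbourhoods of $1$, and let $(f_j)$ be dense in $G$.
Since $G$ is complete in its two-sided uniformity, no $U_n$ is totally bounded.
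So there is an open $V_n\ni1$ such that finitely many left translates of $V_n$ never cover $U_n$.
For $m\in\N$, choose integers $n_m\ge1$ and distinct reals $t_m\in(0,1/n_m)$ such that $\{t_m:n_m=n\}$ is dense in $(0,1/n)$ for each $n$.
Then choose inductively
\[
u_m\in U_{n_m}\setminus\bigcup_{k,j<m}u_kf_jV_{n_m}.
\]
Call a sequence $(m_i)$ in $\N$ \emph{escaping} if it is strictly increasing and $n_{m_i}$ is constant.
As the open sets $f_jV_n$ cover $G$ for each $n$, we have:
\begin{equation}\label{eq:Escape}
\text{if $(m_i)$ is escaping and $k_i<m_i$, then $u_{k_i}^{-1}u_{m_i}$ does not converge.}
\end{equation}

Let $X=G\times[0,1]$, with $G$ acting by left translation on the first factor.
Put $p_m=(u_m,t_m)$, and also $p_\infty=(u_\infty,t_\infty)=(1,0)$ and $n_\infty=\infty$.
The translates of $\{p_m:m\le\infty\}$ are pairwise disjoint, so we obtain an invariant distance by setting
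\[
\rho(gp_k,gp_m)=\max(1/n_k,1/n_m)\qquad(g\in G,\ k\ne m)
\]
and placing all other pairs of distinct points at infinite distance.
It refines the topology, because only the points $gp_\infty$ are not metrically isolated, and $p_m\to p_\infty$ as $n_m\to\infty$.

To prove lower semi-continuity, assume that $(g_ip_{k_i},g_ip_{m_i})\to(a,b)$, where $k_i<m_i\le\infty$ and $1/n_{k_i},1/n_{m_i}\le r$.
Passing to a subsequence, we may assume that $(m_i)$ is constant, or escaping, or satisfies $n_{m_i}\to\infty$, and similarly for $(k_i)$.
Since $u_{k_i}^{-1}u_{m_i}$ converges, $(m_i)$ is not escaping, by \eqref{eq:Escape}.
Hence $p_{m_i}\to p_m$ for some $m\le\infty$ with $1/n_m\le r$.
It follows that $g_i$ converges to some $g$, and then that $u_0^{-1}u_{k_i}$ converges.
So $(k_i)$ is not escaping either, and $p_{k_i}\to p_k$ with $1/n_k\le r$.
Thus $\rho(a,b)=\rho(gp_k,gp_m)\le r$.

Finally, let $x=p_\infty$.
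The set $(Gx)_{\rho<1}$ lies in $G\times\{t_m:m\le\infty\}$, so it is meagre.
Given $U$ and $\varepsilon$, choose $n>1/\varepsilon$ with $U_nU_n\subseteq U$.
If $n_m=n$ and $v\in U_n$, then $(v,t_m)=vu_m^{-1}p_m\in(Ux)_{\rho<\varepsilon}$.
So $(Ux)_{\rho<\varepsilon}$ is dense in $U_n\times[0,1/n)$, and (ii) fails.
\end{proof}

\section{Actions on the Urysohn space}

Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$.
For isometries $g,h$ of a metric space, let $d_u(g,h)=\sup_v d(gv,hv)$.
The space $A(\Gamma,\U)$ of homomorphisms $\Gamma\to\Iso(\U)$ carries the topology of pointwise convergence and the distance
\[
\rho(\alpha,\beta)=\max_{s\in S}d_u\bigl(\alpha(s),\beta(s)\bigr).
\]
Under conjugation it is a topometric $\Iso(\U)$-space.
Since $d_u$ is bi-invariant, $d_u(\alpha(\gamma),\beta(\gamma))\le|\gamma|\rho(\alpha,\beta)$ for all $\gamma$.

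\begin{fct}[Kat\v etov \cite{Kat}, Uspenskij \cite{Usp}]\label{fct:Katetov}
Every non-empty separable metric space $M$ embeds isometrically in $\U$ in such a way that isometries of $M$ extend to $\U$ by a group homomorphism $\Iso(M)\to\Iso(\U)$ which preserves $d_u$.
\end{fct}

The assertion about $d_u$ is visible from the construction: at each step of the Kat\v etov tower, $g$ acts on $1$-Lipschitz functions by $f\mapsto f\circ g^{-1}$, and $\|f\circ g^{-1}-f\circ h^{-1}\|_\infty\le d_u(g,h)$.

\begin{ntn}
For a non-empty finite set $I$, an \emph{$I$-diagram} is a $\Gamma$-invariant, finite-valued pseudo-distance on $\Gamma\times I$.
Two examples, the second attached to $\alpha\in A(\Gamma,\U)$ and $a\in\U^I$, are
\[
\ell\bigl((\gamma,i),(\gamma',j)\bigr)=|\gamma^{-1}\gamma'|,\qquad
d^\alpha_a\bigl((\gamma,i),(\gamma',j)\bigr)=d\bigl(\alpha(\gamma)a_i,\alpha(\gamma')a_j\bigr).
\]
\end{ntn}

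\begin{lem}\label{lem:Realise}
Let $I\subseteq J$, $a\in\U^I$, and let $\delta$ be a $J$-diagram which agrees with $d^\alpha_a$ on those pairs from $\Gamma\times I$ where $\ell\le2$.
Then there are $\alpha'\in A(\Gamma,\U)$ and $a'\in\U^J$ extending $a$ such that $d^{\alpha'}_{a'}=\delta$ and $\alpha'(s)a_i=\alpha(s)a_i$ for all $s\in S$, $i\in I$.
\end{lem}
\begin{proof}
By Fact~\ref{fct:Katetov}, the action on the metric quotient of $(\Gamma\times J,\delta)$ extends to $\U$.
Conjugate it by an isometry sending the image of $(\gamma,i)$ to $\alpha(\gamma)a_i$ for all $|\gamma|\le1$ and $i\in I$.
Such an isometry exists by the homogeneity of $\U$.
\end{proof}

By taking the tuple $a$ long enough, we can force $\alpha'$ into any given neighbourhood of $\alpha$.

\begin{thm}\label{thm:Heisenberg}
Let $\Gamma$ be the integer Heisenberg group.
Then $A(\Gamma,\U)$ is not adequate, whatever the finite generating set.
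\end{thm}
\begin{proof}
Write $\Gamma=\mathbb Z^3$, with $(p,q,c)(p',q',c')=(p+p',q+q',c+c'+pq')$.
Let $\mathsf x,\mathsf y,\mathsf z$ be the three unit vectors and $S=\{\mathsf x^{\pm1},\mathsf y^{\pm1}\}$.
Then $\mathsf z^{jk}=[\mathsf x^j,\mathsf y^k]$, while $|q(\gamma)|\le|\gamma|$ and $|c(\gamma)|\le|\gamma|^2$.
For each integer $L\ge1$ we find an open set $O$ and an action $\beta$ with $\rho(\beta,O)\le1$, such that every neighbourhood of $\beta$ contains some $\beta'$ with
\begin{equation}\label{eq:Far}
\rho(\beta',O)\ge\sqrt L/8-1.
\end{equation}
As $L$ is arbitrary, no distance bi-Lipschitz equivalent to $\rho$ is then adequate, and this covers all finite generating sets.

Let $\Gamma$ act on $\ell^\infty(\Gamma)$ by left translation.
The formula $b_\gamma(\theta)=|\gamma^{-1}\theta|-|\theta|$ defines a cocycle with $\|b_\gamma\|_\infty=|\gamma|$.
On $\mathbb R\times\ell^\infty(\Gamma)$, with the maximum norm, consider the isometric actions
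\[
\alpha(\gamma)(t,f)=\bigl(t+Lp(\gamma),\gamma f\bigr),\qquad
\beta(\gamma)(t,f)=\bigl(t+Lp(\gamma),\gamma f+b_\gamma\bigr).
\]
Restrict them to a countable set which contains the origin $o$ and is invariant under both, and extend them to $\U$ by Fact~\ref{fct:Katetov}.
Then $\rho(\alpha,\beta)=1$, and
\[
\nu(\gamma):=d\bigl(o,\beta(\gamma)o\bigr)=\max\bigl(L|p(\gamma)|,|\gamma|\bigr).
\]
The action $\alpha$ belongs to the open set
\[
O=\bigl\{\alpha': d(o,\alpha'(\mathsf x)o)<2L,\ d(o,\alpha'(\mathsf y)o)<1/(2L)\bigr\}.
\]
Let $n$ be a positive multiple of $2L$.
Writing $\mathsf z^{n^2}=[\mathsf x^{n/(2L)},\mathsf y^{2Ln}]$, we see that $d(o,\alpha'(\mathsf z^{n^2})o)\le4n$ for $\alpha'\in O$.
Since $|\mathsf z^{n^2}|\le4n$, every action $\beta'$ satisfies
\begin{equation}\label{eq:Upper}
d\bigl(o,\beta'(\mathsf z^{n^2})o\bigr)\le4n\bigl(1+\rho(\beta',O)\bigr).
\end{equation}

Now let $a\in\U^I$ be any finite tuple with $a_0=o$.
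Let $\Delta$ be its diameter, and fix an integer $N>4\Delta$.
Let $\delta$ be the path pseudo-distance on $\Gamma\times I$ whose steps are the pairs with $\ell\le2$, each step having its $d^\beta_a$-length.
It agrees with $d^\beta_a$ on steps, so Lemma~\ref{lem:Realise} gives $\beta'$ with $d^{\beta'}_a=\delta$, and $\beta'$ is as close to $\beta$ as we wish.

Consider a path from $(1,0)$ to $(\mathsf z^{n^2},0)$.
Cut it each time its $\ell$-distance from the previous cut reaches $N$.
This gives $\mathsf z^{n^2}=\theta_1\cdots\theta_m$, where $|\theta_j|\le N+1$ for all $j$ and $|\theta_j|\ge N$ for $j<m$.
The $j$-th piece has length at least $\max(0,\nu(\theta_j)-2\Delta)$.
This is at least $\nu(\theta_j)/2$ for $j<m$, and at least $\nu(\theta_m)/2-\Delta$ for $j=m$.
So the path has length at least $\Sigma/2-\Delta$, where $\Sigma=\sum_j\nu(\theta_j)$.
On the other hand,
\[
n^2=\sum_jc(\theta_j)+\sum_{i<j}p(\theta_i)q(\theta_j)\le(N+1)\Sigma+\Sigma^2/L,
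\]
whence $\Sigma\ge n\sqrt L-L(N+1)$.
Therefore
\[
d\bigl(o,\beta'(\mathsf z^{n^2})o\bigr)\ge\tfrac12 n\sqrt L-\tfrac12L(N+1)-\Delta.
\]
Comparing with \eqref{eq:Upper} and letting $n\to\infty$ gives \eqref{eq:Far}.
\end{proof}

We return to an arbitrary finitely generated $\Gamma$.
For free groups acting on the bounded Urysohn space, metric generics were constructed in \cite{BBM}, and a link between metric genericity and existential closedness appears in \cite{BHI}.
The argument below is direct, and follows the pattern of the back-and-forth up to perturbation in \cite{BY}.

\begin{dfn}
An action $\alpha$ has \emph{almost fixed points} if $\inf_v\max_{s\in S}d(v,\alpha(s)v)=0$.
We call it \emph{existentially closed} if for every finite tuple $a\in\U^I$, every $(I\sqcup\{*\})$-diagram $\delta$ extending $d^\alpha_a$, and all $N,\eta>0$, there is $v\in\U$ such that $|d^\alpha_{av}-\delta|<\eta$ on all pairs with $\ell\le N$.
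\end{dfn}

\begin{lem}\label{lem:Comeagre}
Both properties hold on a co-meagre subset of $A(\Gamma,\U)$.
\end{lem}
\begin{proof}
Given $\alpha$ and $a$, truncate $d^\alpha_a$ at a large value $R$ and add a fixed point at distance $R$ from all other points.
By Lemma~\ref{lem:Realise}, actions with a fixed point are dense.
Since having almost fixed points is a $G_\delta$ condition, it is co-meagre.

Consider a tuple $a'$ from a fixed countable dense subset of $\U$, an integer $N$, a rational $\eta>0$, and an invariant rational-valued function $\varphi$ on the pairs with $\ell\le N$.
Let $\Omega(a',N,\eta,\varphi)$ be the open set of all $\alpha'$ for which some $v$ satisfies $|d^{\alpha'}_{a'v}-\varphi|<\eta$ on these pairs.
There are countably many such sets, so the generic $\alpha$ lies on the boundary of none.
We show that such an $\alpha$ is existentially closed.

Let $a,\delta,N$ and a rational $\eta$ be given.
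Choose $a'$ within $\eta$ of $a$, and $\varphi$ within $\eta$ of $\delta$.
For any tuple $c$ extending $a$, apply Lemma~\ref{lem:Realise} to the free amalgam of $\delta$ and $d^\alpha_c$ over $\Gamma\times I$.
This gives actions $\alpha'$ arbitrarily close to $\alpha$ with $d^{\alpha'}_{av}=\delta$ for some $v$.
They belong to $\Omega(a',N,4\eta,\varphi)$, and hence so does $\alpha$.
A witness $v$ for this satisfies $|d^\alpha_{av}-\delta|<7\eta$ on the pairs with $\ell\le N$.
\end{proof}

\begin{lem}\label{lem:Transfer}
Let $I\subseteq J$, let $\delta$ be a $J$-diagram, and let $\delta_0$ be an $I$-diagram with $|\delta-\delta_0|\le r\ell$ on $\Gamma\times I$.
Then $\delta_0$ extends to a $J$-diagram $\delta'$ with $|\delta-\delta'|\le r\ell$.
\end{lem}
\begin{proof}
Put $e=\delta+r\ell$, and let $\delta'(p,q)$ be the infimum of $e(p,q)$ and of all the sums
\[
e(p,p')+\delta_0(p',q')+e(q',q),\qquad p',q'\in\Gamma\times I.
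\]
Since $e\ge\delta_0$ on $\Gamma\times I$, this is a diagram extending $\delta_0$, and $\delta'\le\delta+r\ell$.
Each of the sums is at least
\[
\delta(p,q)+r\bigl(\ell(p,p')+\ell(q',q)-\ell(p',q')\bigr)\ge\delta(p,q)-r\ell(p,q).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:Urysohn}
For every finitely generated group $\Gamma$, the space $A(\Gamma,\U)$ has metrically generic elements.
They are exactly the existentially closed actions with almost fixed points.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Comeagre}, it suffices to show that these actions form a single class $[\alpha]$.
Let $\alpha$ and $\beta$ be two of them, and let $\varepsilon>0$.
Choose points $a_0$ and $b_0$ moved by at most $r_0=\varepsilon/2$ by each $\alpha(s)$ and each $\beta(s)$, respectively.
Call a pair of finite tuples $(a,b)$, beginning with $a_0$ and $b_0$, an \emph{$r$-match} if $|d^\alpha_a-d^\beta_b|\le r\ell$.
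In that case $a_i\mapsto b_i$ is isometric.
The pair $(a_0,b_0)$ is an $r_0$-match.

We claim that if $(a,b)$ is an $r$-match, $r'>r\ge r_0$ and $u\in\U$, then $(au,bv)$ is an $r'$-match for some $v$.
Let $\Delta$ be the diameter of $au$, let $\eta=(r'-r)/3$, and let $N>2\Delta/(r'-r)$.
By Lemma~\ref{lem:Transfer}, $d^\beta_b$ extends to a diagram $\delta$ with $|\delta-d^\alpha_{au}|\le r\ell$.
As $\beta$ is existentially closed, some $w$ satisfies $|d^\beta_{bw}-\delta|<\eta$ on the pairs with $\ell\le N$.
In particular,
\[
\eta':=\max_i|d(w,b_i)-d(u,a_i)|<\eta.
\]
The extension property of $\U$ provides $v$ with $d(v,w)=\eta'$ and $d(v,b_i)=d(u,a_i)$ for all $i$.
We compare $d^\alpha_{au}$ with $d^\beta_{bv}$.
Where $\ell=0$, they agree.
Where $1\le\ell\le N$, they differ by at most $r\ell+3\eta\le r'\ell$.
Where $\ell>N$, both lie between $0$ and $r_0\ell+2\Delta\le r'\ell$, by the choice of $a_0$ and $b_0$.
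This proves the claim.

The claim also holds with the roles of $\alpha$ and $\beta$ exchanged.
A back-and-forth along a dense sequence, with $r$ increasing to $\varepsilon$, thus yields $g\in\Iso(\U)$ such that
\[
\bigl|d(u',\alpha(s)u)-d(gu',\beta(s)gu)\bigr|\le\varepsilon\qquad(u,u'\in\U,\ s\in S).
\]
Taking $u'=\alpha(s)u$ gives $\rho(g\alpha g^{-1},\beta)\le\varepsilon$.
Hence $\beta\in[\alpha]$.

Conversely, let $\beta\in[\alpha]$; it clearly has almost fixed points.
Let $\delta$ be an $(I\sqcup\{*\})$-diagram extending $d^\beta_a$, and let $N,r>0$.
Choose a conjugate $\alpha'$ of $\alpha$ with $\rho(\alpha',\beta)\le r$, so that $|d^{\alpha'}_c-d^\beta_c|\le r\ell$ for every tuple $c$.
By Lemma~\ref{lem:Transfer}, $d^{\alpha'}_a$ extends to some $\delta'$ with $|\delta'-\delta|\le r\ell$.
Choose $v$ with $|d^{\alpha'}_{av}-\delta'|<r$ on the pairs with $\ell\le N$.
On those pairs $|d^\beta_{av}-\delta|<(2N+1)r$, so $\beta$ is existentially closed.
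\end{proof}

Two points are left open.
Theorem~\ref{thm:Heisenberg} relies on the unboundedness of $\U$, and we do not know whether spaces of actions on the bounded Urysohn space are adequate.
Also, the action built in Theorem~\ref{thm:LocallyCompact} is not topologically transitive, while the one in Theorem~\ref{thm:Counterexample} concerns a particular group.

\begin{qst}
Does every Polish group $G$ which is not locally compact have a topologically transitive topometric $G$-space in which (E) fails?
\end{qst}

\end{document}
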